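\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dn}{^{\downarrow}}

\title{Kazhdan--Lusztig Polynomials and Hilbert Series\\ of Cominuscule Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the local intersection cohomology of a Schubert variety in any cominuscule flag variety by the $h$-polynomial of its tangent cone. In particular, the total dimension of a stalk never exceeds the multiplicity. We also determine the cominuscule flag varieties on which the bound holds degree by degree. This settles the cominuscule case of a question of Li and Yong.
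\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Two polynomials measure the singularity of a Schubert variety $Z$ at a point $p$. The Kazhdan--Lusztig polynomial records the local intersection cohomology, and the $h$-polynomial records the Hilbert function of the local ring $(\mathcal O_{Z,p},\mathfrak m)$:
\[
P(q)=\sum_{i\ge0}\dim IH^{2i}_p(Z)\,q^i,\qquad
H(q)=(1-q)^{\dim Z}\sum_{i\ge0}\dim(\mathfrak m^i/\mathfrak m^{i+1})\,q^i .
\]
Both equal $1$ at a smooth point, and $H(1)$ is the multiplicity of $Z$ at $p$.

Li and Yong \cite[Theorem 1.2]{LY} proved that $P\le H$, coefficient by coefficient, on the covexillary Schubert varieties of type $A$. This covers the Schubert varieties of the Grassmannian. Their proof compares two combinatorial rules, and they point out that they know no geometric proof. They ask under what assumptions either $P\le H$ or the weaker inequality $P(1)\le H(1)$ holds \cite[Question 7.1]{LY}. They also predict an analogue of their theorem for all (co)minuscule flag varieties.

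We find this analogue and prove it. The weaker inequality holds on every cominuscule flag variety. The stronger one holds precisely on Grassmannians, Lagrangian Grassmannians and odd-dimensional quadrics. For matrix Schubert varieties, even the weaker one can fail by an exponential factor.

\subsection*{Partial Sums}

The comparison that is valid in all types concerns partial sums: for every $m$, the first $m$ coefficients of $P$ add up to at most the first $m$ coefficients of $H$. In the simply laced types our proof is uniform, and it needs no closed formula for either polynomial. Partial sums arise because the ideal of one Schubert variety in another contains a shifted copy of the coordinate ring, with Cohen--Macaulay quotient.

\subsection*{Gr\"obner Degeneration}

Near a torus-fixed point, a Schubert variety degenerates to a union of coordinate subspaces. We use Knutson's form of this result \cite{Kn}. It was preceded by the work of Kodiyalam and Raghavan \cite{KR} and Kreiman and Lakshmibai \cite{KrL} on the Grassmannian, and of Ghorpade and Raghavan \cite{GR} on the Lagrangian Grassmannian. The degeneration supplies a recursion for $H$. It also detects an equation of low degree for the Schubert variety, which controls the shift just mentioned.

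\subsection*{Orthogonal Subsystems}

The polynomials $P$ satisfy a recursion in which the root system is replaced by the roots orthogonal to one simple root. This recursion goes back to Lascoux and Sch\"utzenberger \cite{LS}, Enright and Shelton \cite{ES1,ES2} and Boe \cite{Bo}; see also \cite{BDHN}. We compare it with a recursive inequality for $H$. To do so we realize the smaller flag variety in the fixed locus of a one-parameter subgroup, as Billey and Braden \cite{BB} do in their study of patterns.

\medskip
Section \ref{s.results} states the results, and Section \ref{s.cones} collects two facts about Hilbert series. Section \ref{s.main} treats the simply laced types, assuming the recursion for $P$, which is proved in Section \ref{s.rec}. Section \ref{s.lag} treats the Lagrangian Grassmannian. Section \ref{s.fail} gives the counterexamples and completes the proofs.

\section{Statement of Results}\label{s.results}

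Let $G$ be a complex simple group with maximal torus $T$, opposite Borel subgroups $B$ and $B^-$, and Weyl group $W$. Let $X$ be a \textbf{cominuscule flag variety} of $G$. Thus $X$ is a Grassmannian, a Lagrangian Grassmannian, a smooth quadric, a spinor variety, the Cayley plane or the Freudenthal variety. Every minuscule flag variety is isomorphic to one of these, with the same Schubert varieties.

The $T$-fixed points $e_v$ of $X$ are indexed by a set $W^X\subset W$ of minimal length coset representatives. For $w\in W^X$, the \textbf{Schubert variety} $X^w=\overline{B^-e_w}$ has codimension $\ell(w)$, and it contains $e_v$ if and only if $w\le v$. Write $P_{w,v}$ and $H_{w,v}$ for the polynomials $P$ and $H$ of $X^w$ at $e_v$, and set both to zero if $w\not\le v$. Each point of $X^w$ is a $B^-$-translate of some $e_v$.

For $f,g\in\Z[q]$, write $f\le g$ if $g-f$ has nonnegative coefficients. Write $f\preceq g$ if the power series $(g-f)/(1-q)$ has nonnegative coefficients. Then
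\[
f\le g\ \Longrightarrow\ f\preceq g\ \Longrightarrow\ f(1)\le g(1).
\]

\begin{thm}\label{t.main}
Let $X$ be a cominuscule flag variety.

\noindent (i) We have $P_{w,v}\preceq H_{w,v}$ for all $w,v\in W^X$. In particular, at every point $p$ of every Schubert variety $Z\subset X$,
\[
\sum_i\dim IH^i_p(Z)\le \operatorname{mult}_p Z .
\]
(ii) We have $P_{w,v}\le H_{w,v}$ for all $w,v\in W^X$ if and only if $X$ is a Grassmannian, a Lagrangian Grassmannian, or a quadric of odd dimension.
\end{thm}

\begin{ex}
The singular symmetric $3\times3$ matrices form an open subset of a Lagrangian Schubert variety. At the zero matrix,
\[
P=1+q^2\ \le\ 1+q+q^2=H .
\]
The skew-symmetric $6\times6$ matrices of rank at most $2$ form an open subset of a spinor Schubert variety. At the zero matrix,
\[
P=1+q^2+q^4,\qquad H=1+6q+6q^2+q^3 .
\]
Here $P\not\le H$, but the partial sums $1,1,2,2,3$ are bounded by $1,7,13,14,14$.
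\end{ex}

\begin{rem}
Anderson, Ikeda, Jeon and Kawago \cite{AIJK} show that a vexillary Schubert variety in a classical flag variety is locally isomorphic, up to affine space factors, to a Schubert variety in an ordinary or maximal isotropic Grassmannian of the same type. Such factors change neither $P$ nor $H$. Hence $P\preceq H$ on the vexillary Schubert varieties of types $B$, $C$ and $D$, and $P\le H$ on those of type $C$.
\end{rem}

A cominuscule Schubert variety is locally a cone at each fixed point. The next result shows that this property alone does not suffice. Recall that a matrix Schubert variety is a cone, and that it occurs as a transverse slice to a type $A$ Schubert variety \cite{Fu,WY}.

\begin{prop}\label{p.fail}
For $m\ge1$, the matrix Schubert variety of the permutation $m,m-1,\dots,1,m+2,m+1$ has, at the origin,
\[
P=(1+q)^m,\qquad H=1+q+\dots+q^m .
\]
Thus $P(1)>H(1)$ for $m\ge2$. The case $m=2$ is $2143$, the smallest permutation that is not vexillary.
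\end{prop}

\section{Hilbert Series of Cohen--Macaulay Cones}\label{s.cones}

Let $M$ be a finitely generated graded module of dimension $d$ over a standard graded $\C$-algebra. Write its Hilbert series as $h_M(q)/(1-q)^d$. If $M$ is Cohen--Macaulay, then $h_M$ is the Hilbert series of $M$ modulo a linear system of parameters, so $h_M\ge0$. For an affine cone $Y$, put $h_Y=h_{\C[Y]}$.

\begin{lem}\label{l.ideal}
Let $R$ be a standard graded Cohen--Macaulay domain of dimension $d$. Let $M\subset R$ be a homogeneous ideal such that $R/M$ is either zero or Cohen--Macaulay of dimension $d-1$. Then $h_M\ge0$. If $M$ has a nonzero element of degree $k$, then $q^kh_R\preceq h_M$.
\end{lem}

\begin{proof}
By the depth lemma, $M$ is Cohen--Macaulay of dimension $d$, so $h_M\ge0$. A nonzero $g\in M_k$ gives an exact sequence
\[
0\to R(-k)\xrightarrow{\ g\ }M\to C\to0 .
\]
The module $C$ is annihilated by $g$, and its depth is at least $d-1$. So it is zero or Cohen--Macaulay of dimension $d-1$. Therefore $(h_M-q^kh_R)/(1-q)=h_C\ge0$.
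\end{proof}

The second fact is Stanley's monotonicity argument \cite{St}.

\begin{lem}\label{l.section}
Let $Y$ be a Cohen--Macaulay cone in a vector space $A$, and let $A_0\subset A$ be a subspace. If the reduced intersection $Y_0=Y\cap A_0$ is Cohen--Macaulay, then $h_{Y_0}\le h_Y$.
\end{lem}

\begin{proof}
Let $d=\dim Y$ and $e=\dim Y_0$. No subvariety of $Y$ of dimension greater than $e$ lies in $A_0$. Hence $d-e$ general linear forms vanishing on $A_0$ cut $Y$ down to dimension $e$. Add $e$ further linear forms to obtain a system of parameters $\theta$ for $\C[Y]$. These $e$ forms are a system of parameters for $\C[Y_0]$. The lemma follows from the surjection $\C[Y]/(\theta)\to\C[Y_0]/(\theta)$.
\end{proof}

\section{The Comparison in the Simply Laced Types}\label{s.main}

For the sake of induction, we now allow $G$ to be reductive and $X$ to be a product of cominuscule flag varieties. The first two reductions apply in every type.

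\subsection*{Reduction to a Cone}

The cell $A_v=Be_v$ is a $T$-module of dimension $\ell(v)$, whose weights are the positive roots $\gamma$ with $v^{-1}\gamma<0$. Since $X$ is cominuscule, a one-parameter subgroup of $T$ acts on $A_v$ by nontrivial scalars. Hence
\[
Y_{w,v}=X^w\cap A_v
\]
is a cone. By \cite[Lemma A.4]{KL1}, a neighborhood of $e_v$ in a closed $B^-$-stable set $Z$ is the product of $Z\cap A_v$ and an affine space. Schubert varieties are Cohen--Macaulay \cite{Ra}. So for $w\le v$, the cone $Y_{w,v}$ is irreducible and Cohen--Macaulay of dimension $\ell(v)-\ell(w)$, and $H_{w,v}=h_{Y_{w,v}}$.

\subsection*{Reduction to a Subword Complex}

Fix a reduced word $Q$ for $v$. The \textbf{subword complex} $\Delta(Q,w)$ consists of the sets $F$ of positions in $Q$ such that $Q\setminus F$ contains a reduced word for $w$. Knutson \cite{Kn} gives a $T$-equivariant flat degeneration of $Y_{w,v}$ to the reduced union of the coordinate subspaces indexed by the faces of $\Delta(Q,w)$. Consequently
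\begin{equation}\label{e.hilb}
\frac{H_{w,v}}{(1-q)^{\ell(v)-\ell(w)}}=\sum_{F\in\Delta(Q,w)}\Bigl(\frac q{1-q}\Bigr)^{|F|}.
\end{equation}

\begin{lem}\label{l.H}
Let $s$ be a simple reflection with $sv<v$. Then
\[
H_{w,v}=\begin{cases}H_{w,sv}&\text{if }sw>w,\\ H_{sw,sv}+qH_{w,sv}&\text{if }sw<w.\end{cases}
\]
If $sw<w\le v$, then $H_{w,v}-H_{w,sv}=h_M$, where $M$ is the ideal of $Y_{w,sv}$ in $\C[Y_{sw,sv}]$. In all cases $H_{w,sv}\le H_{w,v}$.
\end{lem}

\begin{proof}
Take $Q=(s,Q')$. If $sw>w$, no reduced word for $w$ begins with $s$, so $\Delta(Q,w)$ is a cone over $\Delta(Q',w)$. If $sw<w$, the faces containing the first position correspond to the faces of $\Delta(Q',w)$, and the remaining faces form $\Delta(Q',sw)$. The recursion now follows from (\ref{e.hilb}).

If $sw<w\le v$, then $sw\le sv$, and $Y_{w,sv}$ is empty or has codimension one in $Y_{sw,sv}$. Thus
\[
h_M=H_{sw,sv}-(1-q)H_{w,sv}=H_{w,v}-H_{w,sv},
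\]
which is nonnegative by Lemma \ref{l.ideal}. In the other cases $H_{w,v}=H_{w,sv}$.
\end{proof}

\subsection*{Reduction to a Smaller Root System}

From here to the end of Section \ref{s.rec}, the root system $\Phi$ of $G$ is simply laced. We abbreviate $\langle\nu,\gamma^\vee\rangle$ to $(\nu,\gamma)$. The set $W^X$ is identified, by $v\mapsto v\varpi$, with the orbit of a dominant weight $\varpi$ such that
\begin{equation}\label{e.min}
(\nu,\gamma)\in\{-1,0,1\}\qquad(\nu\in W\varpi,\ \gamma\in\Phi).
\end{equation}
We use the weights $\lambda=w\varpi$ and $\mu=v\varpi$ as indices, with the length and order inherited from $W^X$. A simple root $\alpha$ is a \textbf{descent} of $\mu$ if $(\mu,\alpha)=-1$, or equivalently if $s_\alpha v<v$.

Apply the letters of a reduced word for $v$ to $\varpi$, from right to left. By (\ref{e.min}), each letter $s_\alpha$ subtracts $\alpha$. Hence $s_\alpha$ occurs equally often in all reduced words for $v$, and the number of occurrences is the coefficient of $\alpha$ in $\varpi-\mu$. If $\lambda\le\mu$, it follows that $\lambda-\mu$ is a sum of $\ell(\mu)-\ell(\lambda)$ simple roots.

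\begin{lem}\label{l.shift}
Let $\alpha$ be a common descent of $\lambda\le\mu$, let $s=s_\alpha$, and let $k$ be the coefficient of $\alpha$ in $\lambda-\mu$. Then
\[
q^kH_{s\lambda,s\mu}\preceq H_{\lambda,\mu}-H_{\lambda,s\mu}.
\]
\end{lem}

\begin{proof}
By Lemmas \ref{l.ideal} and \ref{l.H}, it is enough to show that $M_k\ne0$. Let $Q'$ be a reduced word for $sv$, and choose in it a reduced subword for $sw$. Exactly $k$ occurrences of $s$ lie outside this subword. Let $F$ be the set of their positions.

Then $F\in\Delta(Q',sw)$. However, $F$ is not in the subcomplex $\Delta(Q',w)$, because $Q'\setminus F$ has too few letters $s$ to contain a reduced word for $w$. By (\ref{e.hilb}), the Hilbert function of $Y_{sw,sv}$ exceeds that of $Y_{w,sv}$ in degree $k$.
\end{proof}

Fix a descent $\alpha$ of $\mu$ and put $s=s_\alpha$. Let $\Phi^\alpha$ be the set of roots orthogonal to $\alpha$, with the induced positive system, and let $W^\alpha$ be its Weyl group. The orbit $W^\alpha\mu$ satisfies (\ref{e.min}) for $\Phi^\alpha$, so it indexes the fixed points of a flag variety of the kind we are considering. Denote the corresponding length, order and polynomials by $\ell^\alpha$, $\le^\alpha$, $P^\alpha_{\lambda,\mu}$ and $H^\alpha_{\lambda,\mu}$.

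The notation $\lambda\le^\alpha\mu$ includes the condition $\lambda\in W^\alpha\mu$. It implies that $\lambda\le\mu$ and that $\alpha$ is a descent of $\lambda$. In this case define $c$ by
\begin{equation}\label{e.c}
2c=\bigl(\ell(\mu)-\ell(\lambda)\bigr)-\bigl(\ell^\alpha(\mu)-\ell^\alpha(\lambda)\bigr).
\end{equation}
The next lemma is proved in Section \ref{s.rec}.

\begin{lem}\label{l.P}
If $\lambda\le^\alpha\mu$, then $P_{\lambda,\mu}=P_{\lambda,s\mu}+q^cP^\alpha_{\lambda,\mu}$. Otherwise $P_{\lambda,\mu}=P_{\lambda,s\mu}$.
\end{lem}

\begin{lem}\label{l.pattern}
Suppose that $\lambda\le^\alpha\mu$, and let $k$ be as in Lemma \ref{l.shift}. Then

\noindent (i) $k\le c$;

\noindent (ii) $H^\alpha_{\lambda,\mu}\le H_{s\lambda,s\mu}$.
\end{lem}

\begin{proof}
(i) Write $\lambda-\mu$ as a sum of $\ell^\alpha(\mu)-\ell^\alpha(\lambda)$ simple roots $\delta$ of $\Phi^\alpha$. Expand each $\delta$ in the simple roots of $\Phi$. Let $\operatorname{ht}\delta$ be the sum of the coefficients, and let $a_\delta$ be the coefficient of $\alpha$. Then
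\[
2c=\sum(\operatorname{ht}\delta-1),\qquad k=\sum a_\delta .
\]
Since $(\delta,\alpha)=0$, the coefficients of the simple roots adjacent to $\alpha$ add up to $2a_\delta$. So $\operatorname{ht}\delta\ge\max(1,3a_\delta)\ge 2a_\delta+1$.

(ii) Let $G'$ be the centralizer of $\alpha^\vee(\C^*)$, whose root system is $\Phi^\alpha$. Let $X'=G'e_{s\mu}$. This is a flag variety of $G'$, with fixed points indexed by $W^\alpha s\mu$. The map $\nu\mapsto s\nu$ identifies $W^\alpha\mu$ with this orbit and preserves all pairings with $\Phi^\alpha$. Thus $H^\alpha_{\lambda,\mu}$ is the $h$-polynomial of $Z'\cap A_0$, where
\[
Z'=\overline{(B^-\cap G')e_{s\lambda}},\qquad A_0=(B\cap G')e_{s\mu}.
\]
The cell $A_0$ is the subspace of $A_{s\mu}$ fixed by $\alpha^\vee(\C^*)$. By Lemma \ref{l.section}, it suffices to prove that $Y_{s\lambda,s\mu}\cap A_0=Z'\cap A_0$ as sets.

Every weight $\gamma$ of $A_{s\mu}$ has $(s\mu,\gamma)=-1$, whereas $(s\mu,\alpha)=1$. If $(\gamma,\alpha)>0$, then $\gamma-\alpha$ is a root violating (\ref{e.min}). So all weights of $\alpha^\vee$ on $A_{s\mu}$ are nonpositive. The projection $A_{s\mu}\to A_0$ is therefore a limit of elements of $T$, and it maps $Y_{s\lambda,s\mu}$ onto $Y_{s\lambda,s\mu}\cap A_0$. In particular this intersection is irreducible. Applying the local product decomposition in $X'$, we see that only one component of $X^{s\lambda}\cap X'$ passes through $e_{s\mu}$.

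That component contains $Z'$, and it has the form $\overline{(B^-\cap G')e_\nu}$. It lies in $X^{s\lambda}$, so $\nu\ge s\lambda$. It contains $e_{s\lambda}$, so $\nu\le s\lambda$. Hence it equals $Z'$. Any other component misses $A_0$, since a nonempty closed $T$-stable subset of $A_0$ contains the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(i) in the simply laced types]
We use induction on $|\Phi|$ and then on $\ell(\mu)$. The assertion is clear if $\ell(\mu)=0$. Otherwise choose a descent $\alpha$ of $\mu$. If $\lambda\le^\alpha\mu$ fails, then Lemmas \ref{l.P} and \ref{l.H} give
\[
P_{\lambda,\mu}=P_{\lambda,s\mu}\preceq H_{\lambda,s\mu}\le H_{\lambda,\mu}.
\]
If $\lambda\le^\alpha\mu$, then
\begin{align*}
P_{\lambda,\mu}&=P_{\lambda,s\mu}+q^cP^\alpha_{\lambda,\mu}&&\text{by Lemma \ref{l.P}}\\
&\preceq P_{\lambda,s\mu}+q^kP^\alpha_{\lambda,\mu}&&\text{by Lemma \ref{l.pattern}(i), as }P^\alpha_{\lambda,\mu}\ge0\\
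&\preceq H_{\lambda,s\mu}+q^kH^\alpha_{\lambda,\mu}&&\text{by induction}\\
&\le H_{\lambda,s\mu}+q^kH_{s\lambda,s\mu}&&\text{by Lemma \ref{l.pattern}(ii)}\\
&\preceq H_{\lambda,\mu}&&\text{by Lemma \ref{l.shift}.}\qedhere
\end{align*}
\end{proof}

\section{The Recursion for Kazhdan--Lusztig Polynomials}\label{s.rec}

Lemma \ref{l.P} is a form of the known recursion of \cite{LS,ES1,ES2,Bo}. We include a uniform proof in order to fix the exponent $c$.

Let $N$ be the antispherical module of the Hecke algebra over $\Z[z^{\pm1}]$, normalized as in \cite[Section 3]{So}. It has a basis $n_\nu$, $\nu\in W\varpi$. The Kazhdan--Lusztig generator $b_\alpha$ of a simple root $\alpha$ acts by
\[
b_\alpha n_\nu=\begin{cases}n_{s_\alpha\nu}+z^{(\nu,\alpha)}n_\nu&\text{if }(\nu,\alpha)=\pm1,\\0&\text{if }(\nu,\alpha)=0,\end{cases}
\]
and it commutes with the bar involution of $N$. The \textbf{canonical basis} element $B_\mu$ is the unique bar-invariant element of $n_\mu+\sum_\nu z\Z[z]n_\nu$.

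By \cite{KL2}, our $P_{w,v}$ is the usual Kazhdan--Lusztig polynomial of the pair $w_0v\le w_0w$. The projection from the Hecke algebra to $N$ sends the Kazhdan--Lusztig basis element of $w$ to $B_{w\varpi}$ if $w\in W^X$, and to zero otherwise \cite[Section 3]{So}. The inversion formula \cite[Theorem 3.1]{KL1} therefore becomes
\begin{equation}\label{e.inv}
n_\mu=\sum_\lambda(-z)^{\ell(\mu)-\ell(\lambda)}P_{\lambda,\mu}(z^{-2})\,B_\lambda .
\end{equation}

A superscript $\alpha$ refers to the same constructions for $\Phi^\alpha$. On a $W^\alpha$-orbit of weights $\nu$ with $(\nu,\alpha)=-1$, define a linear map to $N$ by
\[
\iota_\alpha(n^\alpha_\nu)=n_\nu+z\,n_{s_\alpha\nu}.
\]

\begin{lem}\label{l.basis}
If $\alpha$ is a descent of $\mu$, then $B_\mu=b_\alpha B_{s_\alpha\mu}=\iota_\alpha(B^\alpha_\mu)$.
\end{lem}

\begin{proof}
The second expression is bar-invariant, and the third lies in $n_\mu+\sum z\Z[z]n_\nu$. It is thus enough to show that these two agree. We use induction on $|\Phi|$ and then on $\ell(\mu)$. Put $\nu=s_\alpha\mu$.

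If $\nu$ has no descent, it is dominant, and so $\mu$ is dominant for $\Phi^\alpha$. Both sides then equal $n_\mu+zn_\nu$. Otherwise let $\beta$ be a descent of $\nu$. Then $\beta\ne\alpha$, and $B_\nu=\iota_\beta(B^\beta_\nu)$ by induction.

Suppose that $(\alpha,\beta)=0$. Each of $\alpha,\beta$ is then a simple root of the subsystem orthogonal to the other, and both are descents of $\mu$. Let $B^{\alpha\beta}_\mu$ be the canonical basis element for $\Phi^\alpha\cap\Phi^\beta$. The formulas for $b_\alpha$ and $\iota_\alpha$ commute with that for $\iota_\beta$. By induction on $|\Phi|$,
\[
b_\alpha B_\nu=\iota_\beta(b_\alpha B^\beta_\nu)=\iota_\beta\iota_\alpha(B^{\alpha\beta}_\mu)=\iota_\alpha\iota_\beta(B^{\alpha\beta}_\mu)=\iota_\alpha(B^\alpha_\mu).
\]

Suppose instead that $(\alpha,\beta)=-1$, and put $u=s_\beta s_\alpha$. Then $u\beta=\alpha$. The only positive roots that $u$ makes negative are $\alpha$ and $\alpha+\beta$, and neither lies in $\Phi^\beta$. Hence $u:\Phi^\beta\to\Phi^\alpha$ is an isomorphism preserving positive roots. Moreover $u\nu=s_\beta\mu=\mu$, because $(\mu,\beta)=(\nu,\alpha+\beta)=0$. So $u$ carries $B^\beta_\nu$ to $B^\alpha_\mu$.

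It remains to check that $b_\alpha\iota_\beta(n^\beta_\eta)=\iota_\alpha(n^\alpha_{u\eta})$ whenever $(\eta,\beta)=-1$. Applying (\ref{e.min}) to $\alpha+\beta$ shows that $(\eta,\alpha)$ is $1$ or $0$. In the first case both sides equal $n_{s_\alpha\eta}+zn_\eta$. In the second, both equal $n_{s_\beta\eta}+zn_{s_\alpha s_\beta\eta}$.
\end{proof}

\subsection*{Proof of Lemma \ref{l.P}}

Apply $\iota_\alpha$ to formula (\ref{e.inv}) for $\Phi^\alpha$. By Lemma \ref{l.basis},
\[
n_\mu+zn_{s\mu}=\sum_{\lambda\le^\alpha\mu}(-z)^{\ell^\alpha(\mu)-\ell^\alpha(\lambda)}P^\alpha_{\lambda,\mu}(z^{-2})\,B_\lambda .
\]
By (\ref{e.inv}) for $\Phi$, the coefficient of $B_\lambda$ on the left is
\[
(-z)^{\ell(\mu)-\ell(\lambda)}\bigl(P_{\lambda,\mu}(z^{-2})-P_{\lambda,s\mu}(z^{-2})\bigr).
\]
Comparing the two and setting $q=z^{-2}$ gives the lemma, including the fact that $c$ is an integer.\qed

\section{The Lagrangian Grassmannian}\label{s.lag}

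Let $X$ be the Lagrangian Grassmannian of $\C^{2n}$. We write $H$ as a generating function for fillings of a shifted diagram, and we bound $P$ by a generating function for labelings of arcs. An injection from labelings to fillings then gives $P\le H$.

The fixed points of $X$ are indexed by strict partitions, which we view as subsets of $\{1,\dots,n\}$. The \textbf{shifted diagram} of $\lambda=(\lambda_1>\lambda_2>\cdots)$ consists of the boxes $(r,j)$ with $r\le j<r+\lambda_r$, ordered componentwise. Bruhat order is containment of diagrams. The box $(r,j)$ lies on \textbf{diagonal} $j-r+1$.

Call $t$ a \textbf{descent} of $\lambda$ if $t\in\lambda$ and $t-1\notin\lambda$. Equivalently, the last box on diagonal $t$ is a \textbf{corner}, that is, a maximal box. This holds exactly when the $t$-th simple reflection lowers $\lambda$, and the reflection then removes that box. For a pair $\lambda,\mu$, put
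\[
k_t=\#\{i\in\mu: i\ge t\}-\#\{i\in\lambda: i\ge t\}.
\]
With brackets denoting indicators,
\begin{equation}\label{e.k}
k_{t+1}=k_t-[t\in\mu]+[t\in\lambda].
\end{equation}

\subsection*{Fillings}

A \textbf{filling} for $(\lambda,\mu)$ is a function $f$ from the diagram of $\lambda$ to $\Z_{\ge0}$ with the following property. For each box $b$, say on diagonal $t$, the sum of $f$ over any chain ending at $b$ is at most $k_t$. Let $|f|$ be the sum of all values of $f$.

It suffices to check the condition at the corners. To see this, let $b$ be the last box on diagonal $t$, and suppose that it is not a corner. If $t\notin\lambda$, the box to the right of $b$ is in the diagram, and its bound is $k_t-[t\in\mu]$. Otherwise $t-1\in\lambda$, the box below $b$ is in the diagram, and its bound is $k_t-[t-1\notin\mu]$. In both cases:
\begin{equation}\label{e.red}
\begin{gathered}
\text{some box greater than $b$ has bound at most $k_t$,}\\
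\text{and this bound is $k_t-1$ if $t$ is a descent of $\mu$.}
\end{gathered}
\end{equation}

The following formula is a variant of those in \cite{GR,GK}.

\begin{lem}\label{l.fill}
$H_{\lambda,\mu}=\sum_f q^{|f|}$, summed over the fillings for $(\lambda,\mu)$.
\end{lem}

\begin{proof}
This is clear for $\mu=\emptyset$, so we verify the recursion of Lemma \ref{l.H}. Let $t$ be a descent of $\mu$, and let $\mu^-$ be obtained by removing the corresponding corner. Passing from $\mu$ to $\mu^-$ lowers $k_t$ by one and fixes the other bounds. If $t$ is not a descent of $\lambda$, then by (\ref{e.red}) this does not change the set of fillings.

Suppose that $\lambda$ has a corner $b$ on diagonal $t$, and let $\lambda^-$ be obtained by removing it. Subtracting $1$ at $b$ identifies the fillings having $f(b)>0$ with the fillings for $(\lambda,\mu^-)$. By (\ref{e.k}), the boxes covered by $b$ have bound $k_t$. So the fillings having $f(b)=0$ are the fillings for $(\lambda^-,\mu^-)$.
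\end{proof}

\subsection*{Labelings of Arcs}

Fix a descent $t$ of $\mu$. For a strict partition $\nu$, let $\nu\dn$ be obtained by deleting two positions and lowering all later positions by $2$. We delete $t-1$ and $t$ if $t\ge2$, and we delete $1$ and $2$ if $t=1$.

\begin{lem}\label{l.lagrec}
If $t$ is a descent of $\lambda$, and either $t\ge2$ or $k_1$ is even, then
\[
P_{\lambda,\mu}=P_{\lambda,\mu^-}+q^{k_t}P_{\lambda\dn,\mu\dn}.
\]
Otherwise $P_{\lambda,\mu}=P_{\lambda,\mu^-}$.
\end{lem}

\begin{proof}
Kazhdan--Lusztig polynomials depend only on the Coxeter system, so we may compute them on the maximal orthogonal Grassmannian of type $B_n$. This is the spinor variety of type $D_{n+1}$, with the same Schubert varieties.

In type $D_{n+1}$, take the positive roots to be $\epsilon_j\pm\epsilon_i$ for $0\le i<j\le n$. The weight of $\nu$ has coordinates $\pm\frac12$. They are negative at the parts of $\nu$, and also at $0$ if the number of parts is odd. For $t\ge2$, the descent of $\mu$ is $\alpha=\epsilon_t-\epsilon_{t-1}$. For $t=1$ it is one of $\epsilon_1\pm\epsilon_0$, according to the parity of the number of parts. Thus $\alpha$ is a descent of the weight of $\lambda$ exactly under the stated conditions.

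Assume these conditions. The system $\Phi^\alpha$ consists of a pair of roots orthogonal to both weights, together with a system $D_{n-1}$ on the coordinates not involved in $\alpha$. On those coordinates the two weights lie in one orbit. They correspond to $\lambda\dn$ and $\mu\dn$, after changing the sign of the lowest coordinate if necessary. Finally, for $\nu=\lambda,\mu$,
\[
|\nu|-|\nu\dn|=t+2\,\#\{i\in\nu:i>t\}.
\]
Hence $c=k_t$ in (\ref{e.c}), and Lemma \ref{l.P} applies.
\end{proof}

Read the positions $1,2,\dots$ from left to right. Regard each part of $\lambda$ as a closing parenthesis and every other position as an opening parenthesis. A matched pair $(i,j)$ is a \textbf{full arc}. If $u_1<u_2<\cdots$ are the unmatched parts, the pairs $(0,u_1),(0,u_3),(0,u_5),\dots$ are the \textbf{half arcs}. An arc $(i,j)$ \textbf{covers} the integers $i+1,\dots,j$. The sets covered by two arcs are nested or disjoint, and we order the arcs by inclusion of these sets.

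A \textbf{labeling} for $(\lambda,\mu)$ assigns to each arc $a$ an integer $x(a)\ge0$ so that
\begin{itemize}
\item[1.] $x(a)\le x(a')$ whenever $a\supset a'$;
\item[2.] $x(a)\le k_t$ whenever $a$ covers $t$;
\item[3.] $x(a)$ is even if $a$ is a half arc.
\end{itemize}
Let $|x|=\sum_a x(a)$ and $L_{\lambda,\mu}=\sum_xq^{|x|}$. These labelings are modeled on the labeled trees of \cite{LS,Bo}. They are simpler than Boe's because we need only an upper bound.

\begin{lem}\label{l.PL}
$P_{\lambda,\mu}\le L_{\lambda,\mu}$.
\end{lem}

\begin{proof}
We use induction on $|\mu|$. We may assume that $\lambda\le\mu\ne\emptyset$. Choose a descent $t$ of $\mu$. Every labeling for $(\lambda,\mu^-)$ is a labeling for $(\lambda,\mu)$, which settles the second case of Lemma \ref{l.lagrec}.

In the first case, $a_0=(t-1,t)$ is an arc, and labelings for $(\lambda,\mu^-)$ have $x(a_0)<k_t$. It is therefore enough to extend each labeling for $(\lambda\dn,\mu\dn)$ to a labeling for $(\lambda,\mu)$ with $x(a_0)=k_t$.

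If $t\ge2$, deleting the matched pair $a_0$ identifies the other arcs with the arcs of $\lambda\dn$. The three equal bounds $k_{t-1}=k_t=k_{t+1}$ merge into one, and the others are only renumbered. Every arc strictly containing $a_0$ is subject to the merged bound. So the extension is a labeling.

If $t=1$, the bounds for $(\lambda\dn,\mu\dn)$ are $k_3,k_4,\dots$. By (\ref{e.k}), $k_2=k_1$ and $k_3\le k_1+1$. There are three possibilities for position $2$.
\begin{itemize}
\item It is the part $u_2$. The deletion removes $u_1$ and $u_2$.
\item It is an unmatched opening parenthesis. Then $u_1$ is the only unmatched part.
\item It opens a full arc $(2,j)$. The deletion makes $j$ the first unmatched part in place of $u_1$, so this arc becomes a half arc.
\end{itemize}
In each case, the arcs other than $a_0$ correspond bijectively to the arcs of $\lambda\dn$, by discarding $1,2$ from the covered sets and renumbering. The bijection preserves inclusion and sends half arcs to half arcs.

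Transport a labeling back along this bijection. The only new conditions are that the remaining half arcs have labels at most $k_1$. Their labels are even and at most $k_3\le k_1+1$. Since $k_1$ is even, the conditions hold.
\end{proof}

\subsection*{From Labelings to Fillings}

The next construction is a shifted counterpart of the map from drift configurations to tableaux in \cite{LY}.

\begin{lem}\label{l.LH}
If $\lambda\le\mu$, then $L_{\lambda,\mu}\le H_{\lambda,\mu}$.
\end{lem}

\begin{proof}
Let $a=(i,j)$ be an arc, and let $m(a)$ be the number of arcs contained in $a$, including $a$ itself. For both full and half arcs, $j-i=2m(a)-1$. Let $r$ be the row with $\lambda_r=j$, and define the antichain
\[
S(a)=\{(r+e,\ r+j-1-e):0\le e<m(a)\}.
\]

We first check that $S(a)$ lies in the diagram of $\lambda$. Every opening parenthesis strictly between $i$ and $j$ is matched before $j$. Hence at least $e+1$ of the $2e+1$ positions $j-2e,\dots,j$ are parts of $\lambda$. This says that $\lambda_{r+e}\ge j-2e$, as required.

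Next, suppose that a box of $S(a)$ is less than or equal to the corner on diagonal $t$. We claim that $a$ covers $t$. The corner is in a row $r'\ge r$, so $t=\lambda_{r'}\le j$. This proves the claim for a half arc. For a full arc, suppose that $t\le i$. Then $r'\ge r+m(a)$ and $\lambda_{r+m(a)}\le i-1$. The rows of a shifted diagram end in weakly decreasing columns, so the corner is in column at most $r+m(a)+i-2$. But every box of $S(a)$ is in column at least $r+j-m(a)=r+m(a)+i-1$, a contradiction.

Now let $x$ be a labeling. Put $d(a)=x(a)-x(\bar a)$, where $\bar a$ is the smallest arc strictly containing $a$; if there is none, put $d(a)=x(a)$. Then $d(a)\ge0$. Define
\[
f_x=\sum_a d(a)\,\mathbf 1_{S(a)} .
\]
A chain meets each $S(a)$ at most once. By the claim, the sum of $f_x$ along a chain ending at the corner on diagonal $t$ is at most the sum of $d(a)$ over the arcs covering $t$. That sum is the label of the smallest such arc, or zero if there is none. It is therefore at most $k_t$, and $f_x$ is a filling. Moreover
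\[
|f_x|=\sum_a d(a)m(a)=|x| .
\]
The sets $S(a)$ begin in distinct rows, so their indicator functions are linearly independent. Thus $x\mapsto f_x$ is injective, and Lemma \ref{l.fill} finishes the proof.
\end{proof}

\begin{ex}
Let $\lambda=(3,1)$ and $\mu=(4,3,2,1)$, so that $(k_1,k_2,k_3)=(2,2,1)$. The arcs are $(0,1)$ and $(2,3)$, with antichains $\{(2,2)\}$ and $\{(1,3)\}$. We obtain
\[
L_{\lambda,\mu}=(1+q^2)(1+q)\ \le\ 1+4q+4q^2+q^3=H_{\lambda,\mu}.
\]
\end{ex}

\section{Quadrics and Hessenberg Determinants}\label{s.fail}

\subsection*{End of the Proof of Theorem \ref{t.main}}

The inequality $P\le H$ holds on Grassmannians by \cite[Theorem 1.2]{LY}, and on Lagrangian Grassmannians by Lemmas \ref{l.PL} and \ref{l.LH}. An odd-dimensional quadric of type $B_n$ has the same Coxeter data as the projective space of type $C_n$. So for $w\le v$ it has $P_{w,v}=1\le H_{w,v}$. Together with Section \ref{s.main}, this proves (i) and one direction of (ii).

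Every remaining $X$ has type $D_n$ with $n\ge4$, type $E_6$, or type $E_7$. Its Dynkin diagram contains a subdiagram $D_m$, $m\ge4$, in which the marked node defines a quadric of dimension $2m-2$. Take $m=n$ for quadrics, $m=4$ for spinor varieties, $m=5$ for the Cayley plane, and $m=6$ for the Freudenthal variety. For $w,v$ in the corresponding parabolic subgroup of $W$, formulas (\ref{e.hilb}) and (\ref{e.inv}) give the same polynomials for $X$ as for this quadric.

The Schubert divisor of the quadric is a tangent hyperplane section. At its singular point it is the cone over a smooth quadric of dimension $2m-4$. The local intersection cohomology of such a cone is the primitive cohomology of its base. Hence $P=1+q^{m-2}$ and $H=1+q$, so $P\not\le H$.\qed

\subsection*{Proof of Proposition \ref{p.fail}}

By \cite{Fu}, the prime ideal of this variety is generated by the entries $x_{ij}$ with $i+j\le m$ and the northwest minor of size $m+1$. Discard the variables outside this minor and reverse the order of the columns. The variety becomes the determinant hypersurface $Y$ in the following space $V$ of Hessenberg matrices. The rows $r_1,\dots,r_{m+1}$ are linear forms on the span of $e_0,\dots,e_m$, and $r_i(e_j)=0$ for $j>i$. As $Y$ has degree $m+1$, we get $H=1+q+\dots+q^m$.

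Let $E$ be the variety of sequences of lines $L=(L_0,\dots,L_m)$ with $L_0=\C e_0$ and $L_i\subset L_{i-1}\oplus\C e_i$. It is a tower of $m$ projective line bundles. Define
\[
\widetilde Y=\{(r,L)\in V\times E:\ r_i(L_i)=0\text{ for }1\le i\le m,\ \ r_{m+1}(L_m)=0\}.
\]
This is a vector bundle over $E$, of total dimension $D-1$, where $D=\dim V$. Since $L_m\subset L_i\oplus\langle e_{i+1},\dots,e_m\rangle$, all rows vanish on $L_m$. So projection gives a proper map $\pi:\widetilde Y\to Y$.

Consider the triples $(r,L,L')\in\widetilde Y\times_Y\widetilde Y$ for which $I=\{i:L_i\ne L'_i\}$ is a given nonempty set. The pairs $(L,L')$ depend on at most $m+|I|$ parameters. Each pair imposes at least $m+1+|I|$ independent linear conditions on $r$. Let $i=\max I$. If $i=m$, there is one further condition on $r_{m+1}$. If $i<m$, then
\[
L_{i+1}\subset(L_i\oplus\C e_{i+1})\cap(L'_i\oplus\C e_{i+1})=\C e_{i+1},
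\]
which costs one parameter. In either case the triples form a set of dimension at most $D-2$.

It follows that $\pi$ is generically injective, and hence birational onto the irreducible variety $Y$. It also follows that the locus where the fibers have dimension at least $e>0$ has codimension greater than $2e$. So $\pi$ is a small resolution, and $IH^*_0(Y)=H^*(\pi^{-1}(0))=H^*(E)$ by \cite{GM}. Thus $P=(1+q)^m$.\qed

\begin{thebibliography}{99}

\bibitem{AIJK} D. Anderson, T. Ikeda, M. Jeon and R. Kawago, \emph{The multiplicity of a singularity in a vexillary Schubert variety}, Adv. Math. 435 (2023).

\bibitem{BB} S. Billey and T. Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups 8 (2003).

\bibitem{Bo} B. Boe, \emph{Kazhdan--Lusztig polynomials for Hermitian symmetric spaces}, Trans. Amer. Math. Soc. 309 (1988).

\bibitem{BDHN} C. Bowman, M. De Visscher, A. Hazi and E. Norton, \emph{The anti-spherical Hecke categories for Hermitian symmetric pairs}, preprint (2022).

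\bibitem{ES1} T. Enright and B. Shelton, \emph{Categories of highest weight modules: applications to classical Hermitian symmetric pairs}, Mem. Amer. Math. Soc. 67 (1987).

\bibitem{ES2} T. Enright and B. Shelton, \emph{Highest weight modules for Hermitian symmetric pairs of exceptional type}, Proc. Amer. Math. Soc. 106 (1989).

\bibitem{Fu} W. Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. 65 (1992).

\bibitem{GR} S. Ghorpade and K. N. Raghavan, \emph{Hilbert functions of points on Schubert varieties in the symplectic Grassmannian}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983).

\bibitem{GK} W. Graham and V. Kreiman, \emph{Excited Young diagrams, equivariant K-theory, and Schubert varieties}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{KL1} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

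\bibitem{KL2} D. Kazhdan and G. Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).

\bibitem{Kn} A. Knutson, \emph{Schubert patches degenerate to subword complexes}, Transform. Groups 13 (2008).

\bibitem{KR} V. Kodiyalam and K. N. Raghavan, \emph{Hilbert functions of points on Schubert varieties in Grassmannians}, J. Algebra 270 (2003).

\bibitem{KrL} V. Kreiman and V. Lakshmibai, \emph{Multiplicities of singular points in Schubert varieties of Grassmannians}, in Algebra, Arithmetic and Geometry with Applications, Springer, 2004.

\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, \emph{Polyn\^omes de Kazhdan \& Lusztig pour les grassmanniennes}, Ast\'erisque 87--88 (1981).

\bibitem{LY} L. Li and A. Yong, \emph{Kazhdan--Lusztig polynomials and drift configurations}, Algebra Number Theory 5 (2011); arXiv:1006.1887.

\bibitem{Ra} A. Ramanathan, \emph{Schubert varieties are arithmetically Cohen--Macaulay}, Invent. Math. 80 (1985).

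\bibitem{So} W. Soergel, \emph{Kazhdan--Lusztig polynomials and a combinatoric for tilting modules}, Represent. Theory 1 (1997).

\bibitem{St} R. Stanley, \emph{A monotonicity property of $h$-vectors and $h^*$-vectors}, European J. Combin. 14 (1993).

\bibitem{WY} A. Woo and A. Yong, \emph{A Gr\"obner basis for Kazhdan--Lusztig ideals}, Amer. J. Math. 134 (2012).

\end{thebibliography}

\end{document}
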